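\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\near}{\operatorname{near}}
\newcommand{\far}{\operatorname{far}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}

\title{Approximating and balancing height-bounded Lempel-Ziv encodings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give the first algorithm that approximates the smallest Lempel-Ziv encoding of polylogarithmic height substantially better than the worst-case bounds do.
Let $\hat z_h$ be the smallest size of an LZ-like encoding of height at most $h$ of a string of length $n$.
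Known constructions bound their output in terms of the LZ77 size, and no such bound can give a ratio of $o(\log n/\log\log n)$ for polylogarithmic $h$ [Shibata \& Fujie 2026].
For every constant $\varepsilon>0$, our algorithm runs in deterministic polynomial time and returns an encoding of height $O(\log n/\log\log n)$ and size $O(\hat z_h\log^\varepsilon n)$, for all polylogarithmic $h$ at once.

Two further results follow.
First, although LZ77 cannot be balanced, shallow encodings almost can: any polylogarithmic height can be reduced to $2\log n$ while the size grows by a factor of $\log^{o(1)}n$.
Second, a random access structure with $O(\hat z_h\log^\varepsilon n)$ words and optimal $O(\log n/\log\log n)$ query time can be built in polynomial time.

The proofs rest on a structure theorem.
A string with a shallow encoding has a small dictionary from which every one of its substrings can be assembled in $(\log\log n)^{O(1)}$ pieces, using only entries shorter than that substring.
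\end{abstract}

\section{Introduction}

The LZ77 parsing~\cite{ZL77} is the standard yardstick for compressing highly repetitive text~\cite{Nav21}, but it is a poor format to read from.
To recover one symbol we must follow a chain of copies back to a literal, and the chain can be very long.
Whether polylogarithmic access time is possible in $O(z)$ space, where $z$ is the number of LZ77 phrases, remains a major open problem~\cite{BG26}.

A direct remedy is to limit the length of these chains, which is called the \emph{height} of the encoding.
The idea goes back to Kreft and Navarro~\cite{KN10}.
It was developed by Bannai et al.~\cite{BFHMP24} and, independently, by Lipt\'ak et al.~\cite{LMN24}.
Bannai et al.\ showed that $\hat z_h$, the smallest size of an encoding of height at most $h$, is an attractive repetitiveness measure.
Already for some $h=O(\log n)$ it is bounded by the size of the smallest run-length grammar, up to a constant factor, and it can be asymptotically smaller.

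The difficulty is to find such an encoding.
The greedy parsers of~\cite{BFHMP24,LMN24} come with no guarantee on the size.
Cicalese and Ugazio~\cite{CU24} proved that the problem is APX-hard for constant $h$, and named approximation algorithms as a main direction for further work.
Bannai et al.\ asked whether polylogarithmic height can always be reached with $O(z)$ phrases, which would have settled the matter.
Shibata and Fujie~\cite{SF26} recently answered this in the negative.
For polylogarithmic $h$ the ratio $\hat z_h/z$ can be $\Omega(\log n/\log\log n)$, and they give matching upper bounds for $h\ge\log n$ by a construction related to block trees~\cite{BT21}.
Their bounds yield the best approximation ratios we know of: $O(\log n)$ for $h=\Theta(\log n)$, and $O(\log n/\log\log n)$ for $h\ge\log^{1+\Omega(1)}n$.

Some strings therefore have to pay a nearly logarithmic factor for fast access, and others need not.
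An analysis in terms of $z$ cannot tell them apart.
We show that an algorithm can pay almost exactly what the given string requires.

\paragraph{Contributions.}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a string of length $n$ and an integer $\lambda\ge2$, returns an LZ-like encoding of height at most $2\log_\lambda n$.
For every constant $\varepsilon>0$ and every $h\ge1$, the encoding has size
\[
O\bigl(\lambda^3\,(h+\log n)^{\varepsilon}\,\hat z_h\bigr).
\]
\end{theorem}

The algorithm is told neither $h$ nor $\varepsilon$.
For $h$ polylogarithmic in $n$ we obtain the following.
\begin{enumerate}
\item The smallest encoding of height at most $h$ can be approximated within a factor $\log^{o(1)}n$ whenever $h\ge2\log n$. The height bound is respected exactly.
\item Every encoding of height $h$ can be balanced to height $2\log n$ with a factor $\log^{o(1)}n$ more phrases, and to height $O(\log n/\log\log n)$ with a factor $O(\log^\varepsilon n)$ more. Thus the measures $\hat z_{\log^d n}$, for all constants $d>1$, agree up to a factor $\log^{o(1)}n$.
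\item Random access in optimal $O(\log n/\log\log n)$ time is possible in $O(\hat z_h\log^\varepsilon n)$ words, with polynomial construction time.
\end{enumerate}

The second item is a counterpart, for LZ encodings, of the balancing theorems for grammars~\cite{GJL21} and run-length grammars~\cite{NOU22}.
Our encodings are contracting in the sense of Ganardi~\cite{Gan21}: each piece of text is built from much shorter ones.
Block trees have the same property, and get it by keeping a block next to every phrase boundary at every length scale.
Kempa and Saha~\cite{KS22} showed that for LZ-End it suffices to keep per-scale information at selected boundaries.
Our structure theorem (Section~\ref{sec:dict}) shows that in \emph{any} shallow encoding, $\log^{o(1)}n$ scales per boundary are enough on average.
Its conclusion does not mention heights, and this lets a covering linear program find the dictionary (Section~\ref{sec:alg}).

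\section{Preliminaries}

\subsection{Strings}
Logarithms are to base $2$ unless a base is shown.
Let $T[1..n]$, with $n\ge2$, be the input.
An \emph{interval} is a nonempty set of consecutive positions, and $T[Y]$ is the substring on the interval $Y$.
For a string $u$ we write $u^\infty=uuu\cdots$.

An interval $U$ \emph{supplies} an interval $Y$ if one of the following holds.
\begin{description}
\item[(S1)] $T[Y]=T[Y']$ for an interval $Y'\subseteq U$ that does not start to the right of the start of $Y$.
\item[(S2)] $U$ lies entirely to the left of $Y$, and $T[Y]$ is a substring of $T[U]^\infty$.
\end{description}
If $U$ supplies $Y$, then it supplies every subinterval of $Y$, and $|U|$ is at least the minimum period of $T[Y]$.

\subsection{LZ encodings and height}
We use the definitions of~\cite{BFHMP24}.
An \emph{LZ-like encoding} partitions $[1,n]$ into \emph{phrases}, and its \emph{size} is their number.
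A phrase of length $1$ is a \emph{literal}.
A longer phrase $[b,b+\ell)$ has a \emph{source} $s<b$ with $T[s..s+\ell)=T[b..b+\ell)$, and it is \emph{self-referencing} if $s+\ell>b$.
The \emph{parent} of a position $i$ in such a phrase is $s+((i-b)\bmod(b-s))$.
The \emph{height} of the encoding is the largest number of parent steps from a position to a literal.
The measure $\hat z_h$ is the smallest size of an encoding of height at most $h$.

\section{Dictionaries from height-bounded encodings}\label{sec:dict}

Throughout this section we fix an encoding of $T$ with $m$ phrases and height at most $h$, and put
\[
H=(h+1)(\lceil\log n\rceil+1).
\]

\begin{theorem}\label{thm:dict}
For every constant $\varepsilon>0$ there are a constant $d$, depending only on $\varepsilon$, and a set $\cU$ of $O(mH^\varepsilon)$ intervals with the following property.
For every power of two $C\le n$, every interval $W$ with $|W|\le C$ can be partitioned into $O(\log^dH)$ intervals, each of which has length $1$ or is supplied by some $U\in\cU$ with $|U|\le C$.
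\end{theorem}

We may assume that $H$ is larger than any constant, since otherwise $n$ is bounded.

The idea of the proof is to follow $W$ along the copy pointers and watch it being cut at phrase boundaries.
Each cut happens at some boundary and at some length scale, and there are about $m\log n$ such pairs.
We show that, with few exceptions, the pairs that occur can be named by $O(\eta\log H)$ bits relative to a small set of anchors, for an arbitrarily small constant $\eta$.
There are few such names, so we can afford dictionary entries for all of them.

\subsection{Cut trees}

\paragraph{Nodes.}
Take a binary tree of depth $\lceil\log m\rceil$ whose leaves are the phrases, in order.
Each internal vertex is an \emph{ordinary node}.
It has one \emph{cut}, the gap between the intervals of its two children, and we give it the period $\pi=\infty$.
Each self-referencing phrase $[b,b+\ell)$ with source $s$ is a \emph{periodic node} with period $\pi=b-s$.
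Its cuts are the gaps before those of the positions $b+\pi,b+2\pi,\dots$ that lie in the phrase.
We call $[s,b)$ its \emph{period interval}.
A node \emph{splits} an interval if the interval has positions on both sides of one of its cuts.

An interval $Y$ with $|Y|\ge2$ that visits a node and is not split by it \emph{descends} as follows.
\begin{itemize}
\item From an ordinary node, $Y$ goes to the child that contains it. If this child is a node, $Y$ visits it. Otherwise the child is a copy phrase that is not self-referencing. Then $Y$ is replaced by the corresponding part of the source and visits the root.
\item From a periodic node, $Y$ is replaced by the corresponding part of the period interval and visits the root.
\end{itemize}
Descending preserves $T[Y]$ and never moves $Y$ to the right.
Each replacement sends every position to its parent.
Hence a position takes part in at most $H$ visits, even if the interval around it shrinks on the way.

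\paragraph{Rays and records.}
Every node has a left and a right \emph{ray}.
A ray is an interval together with one of its ends, its \emph{origin}.
The rays of an ordinary node are the intervals of its two children, with their origins at the cut.
Both rays of a periodic node are its period interval.
The right ray has its origin at the left end, and the left ray at the right end.
There are at most $4m$ rays.

Write $f[\ell]$ for the $\ell$ positions of the ray $f$ that are nearest to its origin.
An interval of length $\ell\le\pi$ that ends or starts at a cut leaves the node as $f[\ell]$, where $f$ is the ray on its side of the cut.

Let $f[|f|]$ descend in this way until it is split.
Suppose this happens at its $t$-th visit, by the node $v$, and the nearest cut is at distance $o$ from the origin.
We call this event a \emph{record} $\rho$ of $f$, and set
\[
\hi(\rho)=|f|,\qquad \lo(\rho)=o,\qquad t(\rho)=t,\qquad v(\rho)=v .
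\]
We then continue with $f[o]$ to obtain the next record, whose $\hi$ is $o$, and so on until the length is $1$.
Visits are always counted from the start, so times increase strictly along a ray and lie in $[1,H]$.

For every $\ell\in(\lo(\rho),\hi(\rho)]$, the interval $f[\ell]$ is first split by $v(\rho)$, at distance $\lo(\rho)$ from the origin.
Let $\near(\rho)$ be the ray of $v(\rho)$ on the side of the origin, and $\far(\rho)$ the other one.

\paragraph{States and paths.}
A \emph{state} is a pair $(f,\ell)$ with $1\le\ell\le|f|$, and $\ell$ is its length.
If $\ell\ge2$, its record is the record $\rho$ of $f$ with $\lo(\rho)<\ell\le\hi(\rho)$, and it has two children:
\[
\text{the \emph{near child} }(\near(\rho),\lo(\rho))
\qquad\text{and the \emph{far child} }(\far(\rho),\ell').
\]
Let $\pi$ be the period of $v(\rho)$.
If $\ell-\lo(\rho)\le\pi$, then $\ell'=\ell-\lo(\rho)$.
Otherwise $\ell'\in[1,\pi]$ is congruent to $\ell-\lo(\rho)$ modulo $\pi$, and we say that the step to the far child \emph{wraps}.
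In both cases the far child is the part beyond the last cut.

The descendants of a state form its \emph{cut tree}.
A \emph{path} is a sequence of states, each a child of the one before.
Lengths decrease along a path, and a path has at most $H$ steps.

The following lemma says that a record inherits its node from a record whose time is only the increment.

\begin{lemma}\label{lem:spine}
Let $\rho_1,\rho_2,\dots$ be the records of a ray in order, and let $\sigma^*_i=(\near(\rho_i),\lo(\rho_i))$.
If $\rho_{i+1}$ exists and $\rho'$ is the record of $\sigma_i^*$, then $\sigma^*_{i+1}$ is the far child of $\sigma^*_i$, and
\[
v(\rho_{i+1})=v(\rho'),\qquad \far(\rho_{i+1})=\near(\rho'),\qquad t(\rho_{i+1})=t(\rho_i)+t(\rho').
\]
If that far step does not wrap, then $\hi(\rho_{i+1})-\lo(\rho_{i+1})=\lo(\rho')$.
\end{lemma}
\begin{proof}
Let $f$ be the ray.
The interval $f[\lo(\rho_i)]$ leaves $v(\rho_i)$ as $\near(\rho_i)[\lo(\rho_i)]$, with the origins of the two rays at its opposite ends.
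It is split again $t(\rho')$ visits later, by $v(\rho')$.
The cut nearest to one of its ends is the cut farthest from the other.
\end{proof}

\paragraph{Classes and anchors.}
Let $r=\lceil3/\varepsilon\rceil$ and $K=\lceil H^{1/r}\rceil$.
The \emph{class} of a record $\rho$ is $\lfloor\log_Kt(\rho)\rfloor\in\{0,\dots,r\}$.
The class of a step is the class of the record of the state it leaves.

The first record of each ray is \emph{active}.
A later record is active if its time is at least $1+1/K$ times that of the last active record before it.
An \emph{anchor} is an active record or a periodic node.
There are $O(mK\log H)$ anchors.

\subsection{Short descriptions}

\paragraph{Levels and windows.}
Let $\kappa=\lceil\log H\rceil$ and $B=2^\kappa$.
The \emph{level} of a length $\ell$ is $\lv\ell=\log_B\ell$.
All levels of intervals lie in $[0,H]$.

Fix a real number $k\ge0$.
A \emph{precision} is a power of two $p\ge1$.
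Put
\[
\tau_p=\lfloor k/p\rfloor,\qquad I_p=[(\tau_p-2)p,\ (\tau_p+3)p].
\]
Then $[k-2p,k+2p]\subseteq I_p\subseteq[k-3p,k+3p]$, and so $I_p\subseteq I_{2p}$.
We use three notions.
\begin{itemize}
\item A state $(f,\ell)$ is \emph{$p$-close} if $|\lv\ell-k|\le p$.
\item A record $\rho$ \emph{spans} $I_p$ if $\lv\lo(\rho)<\min I_p$ and $\lv\hi(\rho)>\max I_p$.
\item A step is \emph{$p$-idle} if it goes to the far child, does not wrap, and its record spans $I_p$.
\end{itemize}
For $p\le q$, a $q$-idle step is also $p$-idle.

A ray has at most one record that spans $I_p$.
Starting from a ray $f$, replace the current ray by $\far(\rho)$ as long as it has such a record $\rho$.
Let $\nxt_p(f)$ be the result, or $\bot$ if the process does not stop, and let $\nxt_p(\bot)=\bot$.
The map $\nxt_p$ depends on $k$ only through $\tau_p$, and $\nxt_p(\nxt_q(f))=\nxt_p(f)$ for $p\le q$.
The \emph{signature} of $f$ is
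\[
[f]_p=(\nxt_p(f),\,p,\,\tau_p).
\]

\paragraph{Descriptions.}
A \emph{description} of $[g]_p$ from an object $X$ is a self-delimiting bit string from which a fixed decoder computes $[g]_p$, given $X$ and $p$.
The decoder knows the encoding and the parameters, but it knows neither $k$ nor the path under discussion.
Its instructions are the cases of the proof below.
We use three facts.
\begin{description}
\item[(F1)] For $p\le q$, the signature $[g]_p$ has a description of $O(1)+\log(q/p)$ bits from $[g]_q$. It suffices to give $\tau_p$.
\item[(F2)] If the decoder knows a level within distance $Rp$ of $k$, where $R\ge1$, then $O(1+\log R)$ bits give $\tau_p$.
\item[(F3)] Suppose that a $p$-close state $(f,\ell)$ has a record $\rho$ that does not span $I_p$. Then $\lv\lo(\rho)$ or $\lv\hi(\rho)$ lies in $I_p$. Moreover, for all $q\ge p$, no record of $f$ spans $I_q$, so $[f]_q=(f,q,\tau_q)$. This signature determines any record $\rho^*$ of $f$ with $\lv\lo(\rho^*)\le k+q$ and $\lv\hi(\rho^*)>k+2q$, namely as the record whose range of levels contains $(\tau_q+2)q$.
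\end{description}

\paragraph{Thresholds.}
Let $\eta\in(0,1)$ be a small constant, to be chosen after $r$.
For $c=0,\dots,r$ define
\[
\Gamma_c=2^{\lfloor\eta^{2c+1}\log H\rfloor},\qquad D_c=2^{\lfloor\eta^{2c+2}\log H\rfloor}.
\]
In the rest of this subsection, $O(\cdot)$ hides constants that depend on $r$ but not on $\eta$, and $H$ is large in terms of $r$ and $\eta$.
All thresholds are then at least $4$ and at most $H^\eta$, and
\begin{equation}\label{eq:thr}
\log D_c=O(\eta\log\Gamma_c),\qquad \log\Gamma_c=O(\eta\log D_{c-1}).
\end{equation}
The decoder must be told each change of precision.
A ratio $R\ge D_r$ of precisions can be written in $O(\log\log R)=O(\eta\log R)$ bits, and this cost is included in all bounds below.

We call a signature \emph{anchored} if it has a description of $O(\eta\log H)$ bits from an anchor.
The hidden constant grows in each of the finitely many stages of the following induction.
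Afterwards it is fixed at its final value.

\begin{lemma}\label{lem:key}
The following hold for every $c\in\{0,\dots,r\}$ and every precision $p$.

\smallskip\noindent
\textup{\bf Step($c$).}
Consider a step of class at most $c$ from $\sigma=(f,\ell)$ to $\sigma'=(f',\ell')$.
Suppose that it is not $p$-idle and that both states are $p$-close.
Then one of the following holds.
\begin{itemize}
\item $[f']_p$ is anchored.
\item The record of $\sigma$ does not span $I_p$, and for some precision $q$ with $\Gamma_cp\le q\le H$, the signature $[f']_p$ has a description of $O(\eta\log(q/p))$ bits from $[f]_q$.
\end{itemize}

\noindent
\textup{\bf Path($c$).}
Consider a path $\sigma_0,\dots,\sigma_j$, with $\sigma_a=(f_a,\ell_a)$, whose steps have class at most $c$.
Suppose that $\sigma_j$ is $p$-close.
Then either $[f_j]_p$ is anchored, or there are an index $i\le j$ and precisions $p=p_0,p_1,\dots,p_u$, with $\Gamma_cp_{a-1}\le p_a\le H$ for $a\ge1$, such that the following hold for $q=2p_u$.
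\begin{enumerate}
\item[\textup{(a)}] $\sigma_i$ is $q$-close, and either $i=0$ or $\lv\ell_{i-1}>k+D_cq$.
\item[\textup{(b)}] $[f_j]_p$ has a description of $O(1+\eta\log(q/p))$ bits from $[f_i]_q$.
\item[\textup{(c)}] The path from $\sigma_i$ to $\sigma_j$ has the following shape. For $a=u,\dots,1$ in turn, it has a run of $p_a$-idle steps and then one step whose record does not span $I_{p_a}$. It ends with a run of $p_0$-idle steps. Runs may be empty.
\end{enumerate}
\end{lemma}

The point is that a signature can be described from a much coarser one at only a fraction $O(\eta)$ of the cost given by (F1).

\begin{proof}
We derive Path($c$) from Step($c$), and Step($c$) from Path($c-1$).
For $c=0$ the second derivation needs no hypothesis.

\medskip\noindent
\emph{Proof of Path($c$).}
Let $i\le j$ be smallest such that all steps from $\sigma_i$ to $\sigma_j$ are $p$-idle.
Then $[f_i]_p=[f_j]_p$.
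Each of these steps shortens the state by less than $B^{k-2p}$, and there are at most $H\le B$ of them.
Since $\ell_j\ge B^{k-p}$, we get $\ell_i\le2\ell_j$, so $\sigma_i$ is $2p$-close.
If $i=0$ or $\lv\ell_{i-1}>k+2D_cp$, then (a)--(c) hold with $u=0$, by (F1).

Otherwise let $p'=2D_cp$.
The states $\sigma_{i-1}$ and $\sigma_i$ are $p'$-close.
The step between them is not $p$-idle, so it is not $p'$-idle, and Step($c$) applies to it with precision $p'$.
By (F1) and~\eqref{eq:thr}, passing from $[f_i]_{p'}$ to $[f_i]_p=[f_j]_p$ takes $O(\eta\log\Gamma_c)$ bits.
So if $[f_i]_{p'}$ is anchored, then $[f_j]_p$ is anchored.

If not, we obtain a precision $p_1$ with $\Gamma_cp'\le p_1\le H$, and a description of $[f_j]_p$ from $[f_{i-1}]_{p_1}$ with $O(\eta\log(p_1/p))$ bits.
The state $\sigma_{i-1}$ is $p_1$-close.
Its record does not span $I_{p'}$, and hence does not span $I_{p_1}$.
We repeat the argument with $(i-1,p_1)$ in place of $(j,p)$, and so on.

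The costs $O(\eta\log(p_a/p_{a-1}))$ of the rounds telescope.
If we stop without reaching an anchored signature, this gives (b), and (a) and (c) hold by construction.
If we do reach one, the earlier rounds add only $O(\eta\log H)$ bits to its description, because $p_a\le H$.

\medskip\noindent
\emph{Proof of Step($c$).}
Let $\rho$ be the record of $\sigma$, let $v=v(\rho)$ have period $\pi$, and let $p'=2\Gamma_cp$.
One bit tells which ray of $v$ is $f'$, so it is enough to give $v$ and $\tau_p$.

\smallskip\noindent
\emph{Case 1: $\lv\pi\le k+p'$.}
Then $v$ is periodic, so it is an anchor.
Since $\pi=|f'|\ge\ell'$, we have $\lv\pi\ge k-p$.
By (F2), $[f']_p$ is anchored.

\smallskip
From now on $\lv\pi>k+p'$, so the step does not wrap.
If $\rho$ spanned $I_p$, its near child would not be $p$-close, so the step would be a far step and therefore $p$-idle.
Thus $\rho$ does not span $I_p$, and (F3) applies to $\sigma$.

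\smallskip\noindent
\emph{Case 2: $\rho$ is active.}
Then $\rho$ is an anchor that determines $v$.
By (F3) and (F2), $O(1)$ more bits give $\tau_p$.

\smallskip\noindent
\emph{Case 3: $\lv\hi(\rho)>k+p'$.}
Let $q=\Gamma_cp$, so that $q\le\lv\hi(\rho)\le H$.
We have $\lv\lo(\rho)<k+p$ and $\lv\hi(\rho)>k+2q$, so $[f]_q$ determines $\rho$ by (F3).
Again $O(1)$ bits give $\tau_p$.
This is the second alternative.

\smallskip\noindent
\emph{Case 4: $\rho$ is not active and $\lv\hi(\rho)\le k+p'$.}
Use the notation of Lemma~\ref{lem:spine} for the ray $f$.
Let $\rho=\rho_{j+1}$, and let $\rho_a$ be the last active record before it.
Then $\sigma^*_a,\dots,\sigma^*_j$ is a path.
Its last state has length $\hi(\rho)$ and is $p'$-close, and the record $\rho'$ of that state has node $v$.
The far step from $\sigma_j^*$ does not wrap, as $\hi(\rho)<\pi$.

Extend the path by the child of $\sigma_j^*$ that lies on the ray $f'$.
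\begin{itemize}
\item If $f'=\near(\rho)$, this child is $\sigma^*_{j+1}=\sigma'$.
\item If $f'=\far(\rho)=\near(\rho')$, it has length $\lo(\rho')=\hi(\rho)-\lo(\rho)\ge\ell-\lo(\rho)=\ell'$.
\end{itemize}
In both cases its length is between $\ell'$ and $\hi(\rho)$, so it is $p'$-close.

By Lemma~\ref{lem:spine}, the record of every step of the extended path has time at most
\[
t(\rho)-t(\rho_a)<t(\rho_a)/K<t(\rho)/K .
\]
Hence $c\ge1$, and all these steps have class at most $c-1$.
Apply Path($c-1$) to the extended path with precision $p'$.
Passing from $[f']_{p'}$ to $[f']_p$ takes $O(\log\Gamma_c)$ bits.
So if $[f']_{p'}$ is anchored, we are done.

Otherwise $[f']_{p'}$ is described from the signature, at some precision $q$ with $p'\le q\le2Hp'$, of a $q$-close state of the path as in~(a).
By (F2), if the decoder knows this state exactly, with its ray and its length, and is told $q$, then $O(1)$ bits give its signature.
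There are two possibilities.

Suppose the state is $\sigma_a^*$.
It is determined by the anchor $\rho_a$.
The whole description has $O(\eta\log H)$ bits, so $[f']_p$ is anchored.

Suppose instead that its predecessor on the path has level above $k+D_{c-1}q$.
This predecessor is not $\sigma_j^*$, which is $p'$-close.
So the state is $\sigma^*_i$ for some $i$ with $a<i\le j$, and
\[
\lv\lo(\rho_i)\le k+q,\qquad \lv\hi(\rho_i)>k+D_{c-1}q .
\]
Put $q'=D_{c-1}q/2$.
Then $\Gamma_cp\le q'\le H$.
By (F3), $[f]_{q'}$ determines $\rho_i$ and hence $\sigma_i^*$.
So $[f']_p$ has a description from $[f]_{q'}$ of length
\[
O\bigl(\log\Gamma_c+\eta\log(q'/p)\bigr)=O(\eta\log(q'/p)),
\]
where we used~\eqref{eq:thr} and $q'/p\ge D_{c-1}$.
This is the second alternative.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dict}}

\paragraph{The dictionary.}
Let $\mathcal S$ be the set of anchored signatures with precision at most $2H$, taken over all $k$.
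Each is determined by an anchor, a precision and $O(\eta\log H)$ bits.
We choose $\eta$ so that the number of these bits is at most $(\varepsilon/3)\log H$.
Then $|\mathcal S|=O(mKH^{\varepsilon/3}\log^2H)$.
From here on, constants may depend on $\eta$.

The set $\cU$ contains the period intervals of all periodic nodes.
For each $(f,p,\tau)\in\mathcal S$ with $f\ne\bot$, it also contains the at most $2\kappa$ intervals
\[
f[\min(|f|,2^{e'})],\qquad
e'\text{ a multiple of }\lceil p/2\rceil\text{ in }[\tau p\kappa,(\tau+1)p\kappa).
\]
Since $K=O(H^{\varepsilon/3})$, we have $|\cU|=O(mH^\varepsilon)$.

Now fix $C=2^e$ and $W$, and let $k=\lv C=e/\kappa$.
We may assume $|W|\ge2$.
Let $W$ descend from the root until it is split.
It falls into three parts: one before the first cut, one after the last cut, and possibly a middle part.
A middle part occurs only at a periodic node, and it is supplied by the period interval, which is shorter than $W$.
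Each of the two outer parts is a state.

It remains to partition one such state $\sigma_0$.
Each vertex $(f,\ell)$ of its cut tree stands for a subinterval of $W$ that has the same content as $f[\ell]$ and does not lie to the left of it.
All these vertices have level at most $k$.

\paragraph{Good and bad vertices.}
Let $\sigma=(f,\ell)$ be a vertex with $\ell\ge2$ and record $\rho$.
Let $p(\sigma)$ be the smallest precision $p$ with $\lv\lo(\rho)\ge k-p$.
For this $p$ we have $p\le2H$, the state is $p$-close, and $\rho$ does not span $I_p$.
So $[f]_p=(f,p,\tau_p)$.
Call $\sigma$ \emph{good} if this signature is in $\mathcal S$, and \emph{bad} otherwise.

We claim that only $(\log H)^{O(1)}$ vertices are bad.
Apply Path($r$) with precision $p(\sigma)$ to the path from $\sigma_0$ to a bad vertex $\sigma$.
No level exceeds $k$, so $i=0$ in~(a), and (c) describes the whole path.
We can retrace this path from $\sigma_0$ if we know $p_0,\dots,p_u$ and, for each of the $u$ single steps, whether it is near or far.
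For $a=u,\dots,1$, take far steps until the record does not span $I_{p_a}$, and then take the indicated step.
Finally take far steps until the record does not span $I_{p_0}$, which happens first at $\sigma$.
There are $O(\log H)$ choices for each $p_a$, and $u\le\log H/\log\Gamma_r=O(1)$.
This proves the claim.

If $\sigma=(f,\ell)$ is good and $p=p(\sigma)$, take the largest $e'\le e$ in the definition of $\cU$.
This gives an interval $U_\sigma=f[\min(|f|,2^{e'})]\in\cU$ with $|U_\sigma|\le C$.
If $p\le2$, then $2^{e'}=C$.
If $p\ge4$, then $e-e'<p/2$, and so $2^{e'}\ge B^{k-p/4}$.

\paragraph{The partition.}
We cover a vertex by walking along far steps.
Let $\sigma=(f,\ell)$ be the current vertex and, if $\ell\ge2$, let $p=p(\sigma)$.
\begin{enumerate}
\item If $\ell=1$, output it and stop.
\item If $\sigma$ is good and $p\le2$, then $U_\sigma$ supplies all of it. Output it and stop.
\item If $\sigma$ is bad, cover its near child by a recursive call.
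\item If $\sigma$ is good and $p\ge4$, take the longest sequence of vertices that starts at $\sigma$, proceeds by far steps that do not wrap, and consists of vertices with length at least $2$ and precision at least $p$.
The near child of each of them is shorter than $B^{k-p/2}$.
Together these near children stand for $f[x]$, where $x\le HB^{k-p/2}\le B^{k-p/4}$.
So $U_\sigma$ supplies their union, which we output as one piece.
\end{enumerate}
After rule 3 or 4, consider the far step from the last vertex treated.
If it wraps, then all that remains of this vertex lies in a periodic node with period less than $C$.
It is supplied by the period interval, so we output it and stop.
If the step does not wrap, we continue at the far child.

After rule 4, the next vertex has length $1$ or a smaller precision.
So rule 4 is used $O(\log H)$ times in a row at most.
Each bad vertex causes at most one recursive call and at most one interruption of such a row.
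The number of pieces is therefore $O(\log H)$ times one plus the number of bad vertices, which is $(\log H)^{O(1)}$.
\qed

\section{A polynomial-time parsing algorithm}\label{sec:alg}

We now prove Theorem~\ref{thm:main}.
For intervals $Y\subseteq W$, let
\[
N_W(Y)=\{U: U\text{ supplies }Y\text{ and }|U|\le|W|/\lambda\}.
\]
Say that a set $\cU$ of intervals is a \emph{$\beta$-dictionary} if every interval $W$ can be partitioned into at most $\beta$ intervals $Y$, each with $|Y|=1$ or $N_W(Y)\cap\cU\ne\emptyset$.

The set from Theorem~\ref{thm:dict} is a $\beta$-dictionary for some $\beta\le n$ with $\beta=O(\lambda\log^dH)$.
Indeed, if $|W|<2\lambda$ we use single positions.
Otherwise let $C$ be the largest power of two that is at most $|W|/\lambda$, and apply the theorem to at most $2\lambda$ parts of $W$ of length at most $C$.

\begin{lemma}\label{lem:alg}
Suppose that a $\beta$-dictionary $\cU$ exists.
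Given $T$, $\lambda$ and $\beta$, we can compute in deterministic polynomial time an LZ-like encoding of height at most $2\log_\lambda n$ and size $O(\beta^2\log(2\beta)\,(|\cU|+1))$.
\end{lemma}

The algorithm of Theorem~\ref{thm:main} runs this procedure for $\beta=1,\dots,n$, skips those values for which the linear program below is infeasible, and returns the smallest encoding found.
For the analysis, fix $h$ and apply Theorem~\ref{thm:dict}, with $\varepsilon/3$ in place of $\varepsilon$, to an optimal encoding of height at most $h$.
Since $H=O((h+\log n)^2)$, the output has size $O(\lambda^3(h+\log n)^\varepsilon\hat z_h)$.
It remains to prove the lemma.

\subsection{A covering linear program}
Take a variable $x_U\in[0,1]$ for every interval $U$, and write $x(N)=\sum_{U\in N}x_U$.
We minimize $\|x\|=\sum_Ux_U$ subject to
\begin{equation}\label{eq:lp}
\sum_{i=1}^{\beta}x(N_W(Y_i))\ge1
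\end{equation}
for every $W$ and every choice of $\beta$ disjoint subintervals $Y_1,\dots,Y_\beta$ of $W$, each of length at least $2$.

The indicator vector of $\cU$ is feasible.
The partition of $W$ has fewer than $\beta$ internal boundaries, so some $Y_i$ lies inside one piece, and the entry of $\cU$ that supplies this piece supplies $Y_i$.
For each $W$, dynamic programming finds the choice that minimizes the left side of~\eqref{eq:lp}.
So the ellipsoid method~\cite{GLS81} gives, in polynomial time, a solution $x$ with $\|x\|\le|\cU|$.

Call $Y\subseteq W$ \emph{heavy} for $W$ if $x(N_W(Y))\ge1/\beta$.
Partition each $W$ from left to right.
At each point take the longest heavy prefix of what remains, or a single position if no heavy prefix has length at least $2$.
From now on, the \emph{pieces} of $W$ are the parts of this partition.

There are fewer than $2\beta$ pieces.
Otherwise pieces $1,3,\dots,2\beta-1$, each extended by one position to the right, would be $\beta$ disjoint intervals that are not heavy, contrary to~\eqref{eq:lp}.

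\subsection{Rounding}
Let $\gamma=\beta\lceil\ln(4\beta)\rceil$, and sample each interval $U$ independently with probability $\min(1,\gamma x_U)$.
A piece $Y$ of $W$ with $|Y|\ge2$ is \emph{missed} if no member of $N_W(Y)$ is sampled.
As $Y$ is heavy, this has probability at most $1/(4\beta)$.

Let $Y^\circ$ be the prefix of $Y$ whose length is the minimum period of $T[Y]$.
The set $N_W(Y)$ is not empty, and the lengths of its members lie in $[\,|Y^\circ|,|W|/\lambda\,]$.
In particular $|Y^\circ|\le|W|/\lambda$.

Let $\cD$ be the smallest set that contains $[1,n]$ and all sampled intervals, and that contains $Y^\circ$ whenever $Y$ is a missed piece of some $W\in\cD$.
Every member of $\cD$ is the end of a \emph{chain} $W_0,Y_0,W_1,Y_1,\dots,W_j$.
Here $W_0$ is sampled or equals $[1,n]$, each $Y_i$ is a missed piece of $W_i$, and $W_{i+1}=Y_i^\circ$.

The event that $Y_i$ is missed depends only on intervals with lengths in $[\,|W_{i+1}|,|W_i|/\lambda\,]$.
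These ranges are disjoint and do not contain $|W_0|$, so the events that make up a chain are independent.
The expected number of chains is therefore at most
\[
(1+\gamma\|x\|)\sum_{j\ge0}\Bigl(2\beta\cdot\frac1{4\beta}\Bigr)^j\le2(1+\gamma|\cU|).
\]

By the same independence, the expected number of chains that continue from $W$ satisfies
\[
F(W)=1+\sum_Y\Pr[Y\text{ is missed}]\,F(Y^\circ),
\]
where $Y$ ranges over the pieces of $W$ of length at least $2$.
This remains true when some sampling decisions have been fixed.
So all conditional expectations can be computed in polynomial time, and the method of conditional expectations~\cite{Rag88} finds a sample with $|\cD|\le2(1+\gamma|\cU|)$.

\subsection{The encoding}
Cut $[1,n]$ at both ends of every piece of every $W\in\cD$.
This gives at most $2\beta|\cD|$ \emph{fragments}.
A fragment of length $1$ becomes a literal.

For a longer fragment $G$, let $W$ be a shortest member of $\cD$ that contains it, and let $Y\supseteq G$ be the piece of $W$.
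We claim that some $U\in\cD$ with $|U|\le|W|/\lambda$ supplies $G$.
If $Y$ is not missed, a sampled interval does.
If $Y$ is missed, then $Y^\circ\in\cD$ is shorter than $W$.
So $G$ lies to the right of $Y^\circ$, and $Y^\circ$ supplies $G$ by (S2).

We encode $G$ with at most three phrases.
\begin{itemize}
\item Under (S1), $T[G]=T[G']$ for some $G'\subseteq U$ that does not start to the right of $G$. We have $G'\ne G$ by the choice of $W$. Make $G$ one phrase with source $G'$. All its parents lie in $G'$, also if the two intervals overlap.
\item Under (S2), the first $\min(|G|,|U|)$ symbols are a concatenation of at most two substrings of $T[U]$, and we copy them from $U$. The rest of $G$, if any, is one phrase whose source is the start of $G$. Its parents lie among the first $|U|$ positions of $G$.
\end{itemize}
Phrases of length $1$ are again made literals.
The size is at most $6\beta|\cD|=O(\beta^2\log(2\beta)\,(|\cU|+1))$.

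Let $w(y)$ be the length of a shortest member of $\cD$ that contains the position $y$.
If $y$ is not a literal, then $w(y)\ge\lambda$, and within two parent steps we reach a literal or a position $y'$ with $w(y')\le w(y)/\lambda$.
By induction, $y$ reaches a literal within $2\log_\lambda w(y)\le2\log_\lambda n$ steps.
This proves Lemma~\ref{lem:alg} and Theorem~\ref{thm:main}.
\qed

\section{Consequences for repetitiveness measures and random access}

In this section $d\ge1$ and $\varepsilon>0$ are arbitrary constants.
We apply Theorem~\ref{thm:main} with $\lambda=2$, and with $\lambda=\lceil\log^{\varepsilon/4}n\rceil$ and the exponent $\varepsilon/(4d)$.
For $\lambda=2$ the same output satisfies the size bound for every exponent.
This gives the next two statements.

\begin{corollary}[Approximation]
For $2\log n\le h\le\log^dn$, the smallest LZ-like encoding of height at most $h$ can be approximated in polynomial time within a factor $\log^{o(1)}n$.
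The factor $O(\log^\varepsilon n)$ is achieved for all $h$ with $(8/\varepsilon)\log n/\log\log n\le h\le\log^dn$.
\end{corollary}

\begin{corollary}[Balancing]\label{cor:bal}
For every string,
\[
\hat z_{2\log n}\le\hat z_{\log^dn}\cdot\log^{o(1)}n
\qquad\text{and}\qquad
\hat z_{(8/\varepsilon)\log n/\log\log n}=O\bigl(\hat z_{\log^dn}\cdot\log^\varepsilon n\bigr).
\]
\end{corollary}

The loss in Corollary~\ref{cor:bal} cannot be made constant.
By~\cite{SF26}, there are strings with $\hat z_{2\log n}=\Omega(z\log n)$, while every string has $\hat z_{\log^2n}=O(z\log n/\log\log n)$.
So a factor $\Omega(\log\log n)$ is necessary.

The results also hold against the modified encodings of~\cite{BFHMP24}, in which each phrase stores a period.
Splitting every such phrase after its first period turns a modified encoding of size $m$ and height $h$ into an ordinary one of size at most $2m$ and height at most $2h+1$.

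\begin{corollary}[Random access]
On a word RAM with $\Theta(\log n)$-bit words, we can build in polynomial time a structure of $O(\hat z_{\log^dn}\log^\varepsilon n)$ words that returns any $T[i]$ in $O(\log n/\log\log n)$ time.
\end{corollary}
\begin{proof}
Assume $\varepsilon<1$ and take $\lambda=\lceil\log^{\varepsilon/4}n\rceil$.
The value of $\beta$ used in the analysis is $o(\log n)$, so we try only $\beta\le\log n$ and keep the result with the smallest $\beta|\cD|$.
For each $W\in\cD$ we store its $O(\log n)$ pieces in a fusion tree~\cite{FW93}, which finds the piece containing a given offset in constant time.
A piece $Y$ of length $1$ stores its symbol.
Any other piece stores some $U\in\cD$ with $|U|\le|W|/\lambda$, and the offset at which $T[Y]$ occurs in $T[U]^\infty$.
This is a sampled interval, or $Y^\circ$ if $Y$ is missed.
A query starts at $[1,n]$ and follows at most $\log_\lambda n$ such pointers.
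The space is $O(\beta|\cD|)$.
\end{proof}

This query time is optimal for the space used, when $d>1$.
The measure $\hat z_{\log^dn}$ is at most a constant times the size $g$ of the smallest grammar~\cite{BFHMP24}, and structures of size $g\cdot\log^{O(1)}n$ need $\Omega(\log n/\log\log n)$ time~\cite{VY13}.

\section{Discussion}

We have shown that the smallest LZ encoding of polylogarithmic height, although defined by a global constraint on reference chains, is determined up to a factor $\log^{o(1)}n$ by a covering problem on substrings.
This makes the measure attainable in polynomial time, up to that factor, and shows that little is gained by allowing more than logarithmic height.

Our results do not decide whether polylogarithmic access time is possible in $O(z)$ space.
By~\cite{SF26}, such a structure would have to do more than follow the pointers of an LZ-like encoding.

Three other questions remain.
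The $o(1)$ in our exponent tends to zero very slowly, because the thresholds in Lemma~\ref{lem:key} are separated geometrically from class to class.
Is the true cost of balancing $(\log\log n)^{O(1)}$?
Can $\hat z_h$ be approximated within a constant factor for polylogarithmic $h$, or is this hard?
Finally, our algorithm solves a large linear program and is not meant for practical use.
Can a dictionary as in Theorem~\ref{thm:dict} be found greedily, in near-linear time?

\end{document}
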